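\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}

\title[Kahane's problem in several variables]
{Kahane's problem in several variables and the least cost of a
nonlinear change of variables in modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a continuous real function on $\R^n$ with a strict local
extremum. We prove that the local Fourier algebra norm of
$e^{i\lambda\varphi}$ grows, on average, at least like $(\log\lambda)^n$.
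No regularity is assumed, the exponent $n$ is optimal, and this order can be
attained only if the Legendre transform of $\varphi$ is polyhedral near the
origin. The case $n=1$ of the lower bound is Kahane's conjecture, recently
settled by Ohrysko. We deduce that the least loss caused in $M^{p,1}(\R^n)$ by
a non-trivial compactly supported change of variables is exactly the weight
$(\log|\xi|)^n$. We also find a second threshold in the Beurling--Helson
theorem: a phase on $\T^n$ with growth $o((\log\lambda)^2)$ is a linear
function plus a function of one variable.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}
Feichtinger's modulation spaces $M^{p,q}$ \cite{Feichtinger} are built on a
decomposition of the frequency space into unit cubes, and this makes them
sensitive to changes of variables. For the dilation $f(x)\mapsto f(\lambda x)$,
Sugimoto and Tomita \cite{ST} found the best power of $\lambda$ for all $p$ and
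$q$, and they obtained the sharp inclusions between modulation spaces and Besov
spaces along the way.
\par
Nonlinear maps separate the two scales much more sharply. Besov spaces are
locally invariant under diffeomorphisms, whereas a $C^1$ map which preserves
$M^{p,q}$, $2\ne q<\infty$, must be affine (Okoudjou \cite{Okoudjou};
Ruzhansky, Sugimoto, Toft and Tomita \cite{RSTT}). A smooth change of variables
costs in general $n|1/2-1/q|$ derivatives locally (Cordero, Nicola and Rodino
\cite{CNR}). Rough maps can be cheaper, and for $1<p,q<\infty$ some piecewise
affine maps cost nothing \cite{RSTT}. This never happens for the algebras
$M^{p,1}$, which include Feichtinger's algebra and Sj\"ostrand's class. The aim
of this article is to find the least possible cost in that case.
\par
By testing on plane waves, the question becomes a classical one: how slowly can
the Fourier algebra norm of $e^{i\lambda\varphi}$ grow? Beurling and Helson
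\cite{BH} proved that a continuous map $\varphi$ of the circle $\T$ with
$\|e^{ik\varphi}\|_{A(\T)}=O(1)$ is linear. Kahane \cite{Kahane1,Kahane2}
showed that piecewise linear maps have the order $\log|k|$, and conjectured in
1962 that $o(\log|k|)$ forces linearity. After partial results by Lebedev
\cite{Lebedev2}, Konyagin and Shkredov \cite{KS} and Sanders \cite{Sanders},
the conjecture was proved by Ohrysko \cite{Ohrysko}.
\par
In $n$ variables, restriction to a line gives one logarithm, while piecewise
affine phases suggest the order $(\log\lambda)^n$. Lebedev \cite{Lebedev1}
proved lower bounds in terms of the modulus of continuity of $\nabla\varphi$,
and for every $\gamma(\lambda)\to\infty$ he constructed a $C^1$ phase on $\T^n$
with nowhere degenerate gradient and growth
$O(\gamma(\lambda)(\log\lambda)^n)$. To our knowledge, no lower bound with a
higher power of the logarithm than the first was available for continuous
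phases.
\par
Some condition must express that $\varphi$ is nonlinear in $n$ directions. We
say that a continuous real function $\varphi$ on $\R^n$ has a \emph{cap} if
there are a bounded open set $U\neq\emptyset$, an affine function $\ell$ and a
choice of sign such that
\[
\min_{\overline U}\,(\pm\varphi-\ell)<\min_{\partial U}\,(\pm\varphi-\ell).
\]
A function has a cap if it has a strict local extremum, or if it is non-zero
and tends to $0$ at infinity. For $n=1$, every non-affine function has one.
\par
We use a normalized form of this notion. A pair of real functions
$\chi\in C_c(\R^n)$, $\varphi\in C(\R^n)$ is a \emph{well of depth} $H>0$ if
\begin{itemize}
\item[(W1)] $\chi$ takes only the values $0$ and $1$ on the set
$\{\varphi<H\}$;
\item[(W2)] $\varphi\ge0$ on $\supp\chi$, and $\varphi(x_0)=0$, $\chi(x_0)=1$
for some $x_0$.
\end{itemize}
Every cap gives a well (see Section \ref{section2}). We write
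$\|f\|_A=(2\pi)^{-n}\|\hat f\|_{L^1}$, and for a well and $s\ge2$ we set
\[
I_s(\lambda)=\int_{\R}\|\chi e^{i\lambda t\varphi}\|_A\,\frac{dt}{(1+|t|)^{s}},
\qquad
\varphi^*(\theta)=\max_{x\in\supp\chi}\,(\theta\cdot x-\varphi(x)).
\]
The main result is the following.

\begin{thm}\label{1.1}
Let $n\ge1$, $s\ge2$, and let $(\chi,\varphi)$ be a well of depth $H$ on
$\R^n$.
\begin{enumerate}
\item
With a constant $c>0$ depending only on $n$ and $s$,
\[
I_s(\lambda)\ge c\,(\log (H\lambda))^n
\quad\text{for all}\ \lambda\ge 2/H.
\]
\item
We have $I_s(\lambda)/(\log\lambda)^n\to\infty$ as $\lambda\to\infty$, unless
$\varphi^*$ is the maximum of finitely many affine functions near $\theta=0$.
In particular, the ratio tends to infinity if $\varphi$ is differentiable.
\end{enumerate}
\end{thm}

Piecewise affine phases attain the order in (1) (Lemma \ref{4.1}). Lebedev's
examples are sums of non-constant periodic functions of the separate variables,
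so they have caps, and they show that the divergence in (2) can be arbitrarily
slow for $C^1$ phases. For $n=1$, assertion (1) is a version of Ohrysko's
theorem; our contribution concerns $n\ge2$.
\par
We return to modulation spaces. By a \emph{weight} we mean a non-decreasing
function $w:[0,\infty)\to[1,\infty)$ with $w(2\lambda)\le Cw(\lambda)$, and
$M^{p,1}_w$ is the modulation space with the frequency weight $w(|\xi|)$. For a
continuous map $\psi:\R^n\to\R^n$ which is not affine, let $r(\psi)$ be the
largest $d$ such that, for some unit vector $\theta$, the restriction of
$\theta\cdot\psi$ to some $d$-dimensional affine subspace has a cap. Then
$1\le r(\psi)\le n$. A continuous map is called \emph{piecewise affine} if
every cube can be divided into finitely many simplices on which it is affine.

\begin{thm}\label{1.2}
Let $1\le p\le\infty$.
\begin{enumerate}
\item
Let $\psi:\R^n\to\R^n$ be continuous and not affine, and let $w$ be a weight
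such that
\begin{equation}\label{eq:loss}
\|f\circ\psi\|_{M^{p,1}}\le C\|f\|_{M^{p,1}_w}
\end{equation}
for all $f\in C_c^\infty(\R^n)$. Then $w(\lambda)\ge c(\log\lambda)^{r(\psi)}$
for some $c>0$ and all $\lambda\ge2$. If $\psi$ is differentiable, then
$w(\lambda)/(\log\lambda)^{r(\psi)}\to\infty$.
\item
Let $1\le d\le n$, let $u:\R^d\to\R^n$ be non-zero, compactly supported and
piecewise affine, and let $\psi(x)=x+u(x_1,\dots,x_d)$. Then $r(\psi)=d$, and
\eqref{eq:loss} holds for all $f\in M^{p,1}_w$ with
$w(\lambda)=(\log(e+\lambda))^d$.
\end{enumerate}
\end{thm}

If $\psi$ differs from an affine map by a non-zero map tending to $0$ at
infinity, then $r(\psi)=n$. Hence every such change of variables costs at least
$(\log|\xi|)^n$, and there are piecewise affine homeomorphisms which cost
exactly this much.
\par
On the torus $\T^n=\R^n/2\pi\Z^n$ we obtain a statement with no geometric
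hypothesis. Below the first logarithm a phase is linear. The next theorem shows
that below the second one it is one-dimensional.

\begin{thm}\label{1.3}
Let $n\ge2$, and let $\varphi:\T^n\to\T$ be a continuous map such that
\[
\|e^{ik\varphi}\|_{A(\T^n)}=o\big((\log k)^2\big)
\quad\text{as the integer}\ k\to\infty.
\]
Then $\varphi(x)=\nu\cdot x+h(a\cdot x)$ for some $\nu,a\in\Z^n$ and some
continuous function $h:\T\to\R$.
\end{thm}

The example $|x_1|+|x_2|$ on $[-\pi,\pi]^n$ shows that $o$ cannot be replaced
by $O$.
\par
Two limitations should be noted. Theorem \ref{1.1} bounds averages, and not the
norm for each single $\lambda$. Also, it does not detect saddles:
$|x_1|-|x_2|$ has no cap on $\R^2$, although its growth is $(\log\lambda)^2$.
\par
The proof of Theorem \ref{1.1} thickens the graph of $\varphi$ and gains one
logarithm from each of $n$ coordinates by the inequality of McGehee, Pigno and
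Smith \cite{MPS}. Iteration of Hardy-type inequalities is known from the study
of Lebesgue constants and of Littlewood's problem in $\Z^n$ (Yudin
\cite{Yudin}, Petridis \cite{Petridis}, Hanson \cite{Hanson}). The difficulty
here is that the sublevel sets of a continuous function may be badly
disconnected and may change size arbitrarily fast, and then the iteration
yields nothing. The main new step, Lemma \ref{3.3}, shows that each large
change of size uses up a fixed portion of the norm. Hence there are few of
them.
\par
Section \ref{section2} collects definitions and known facts. Theorems
\ref{1.1}, \ref{1.2} and \ref{1.3} are proved in Sections \ref{section3},
\ref{section4} and \ref{section5}.

\section{Preliminaries}\label{section2}
We put $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$, and $A(\R^m)$ is the space
of continuous functions with $\|f\|_A=(2\pi)^{-m}\|\hat f\|_{L^1}<\infty$. It
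is a Banach algebra, and $\|f\|_{L^\infty}\le\|f\|_A$. The norm is unchanged by
invertible affine changes of variables and by multiplication by $e^{i\ell}$
with $\ell$ real and affine. It does not increase under restriction to an
affine subspace. The norm of $A(\T^n)$ is the $\ell^1$ norm of the Fourier
coefficients.
\par
In integrals over frequency variables, Lebesgue measure on $\R^m$ will always
be divided by $(2\pi)^m$. If $G\in A(\R\times\R^m)$ has compact support and
$g_\eta(t)=\int G(t,z)e^{-i\eta\cdot z}dz$, then
\begin{equation}\label{eq:slice}
\|G\|_A=\int\|g_\eta\|_{A(\R)}\,d\eta,
\qquad
\|G(t,\cdot)\|_A=\int|g_\eta(t)|\,d\eta ,
\end{equation}
and the last quantity is continuous in $t$.
\par
For a window $\gamma\in\calS(\R^n)\setminus\{0\}$ and a weight $w$, we define
\[
\|f\|_{M^{p,1}_w}=\int\|V_\gamma f(\cdot,\xi)\|_{L^p}\,w(|\xi|)\,d\xi,
\quad
V_\gamma f(x,\xi)=\int f(t)\overline{\gamma(t-x)}e^{-i\xi\cdot t}dt,
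\]
and we omit $w$ when $w=1$. The modulations $f\mapsto e^{i\xi\cdot x}f$ are
isometries of $M^{p,1}$.
\par
Suppose that $\varphi$ has a cap. Adding a constant to $\ell$, we may assume
that $g=\pm\varphi-\ell$ has minimum $0$ on $\overline U$. Let
$2H=\min_{\partial U}g$, and take a real $\chi\in C_c^\infty(U)$ equal to $1$
on $\{x\in\overline U:g(x)\le H\}$. Then $(\chi,g)$ is a well of depth $H$, and
$\|\chi e^{i\lambda g}\|_A=\|\chi e^{i\lambda\varphi}\|_A$ for all real
$\lambda$.
\par
We shall use the following known results.

\begin{lem}[\cite{Feichtinger}, {\cite[Chapters 11, 12]{Grochenig}}, \cite{RSTT}]
\label{2.1}
Let $1\le p\le\infty$ and let $w$ be a weight. Let
$\sigma\in C_c^\infty((-1,1)^n)$ satisfy
$\sum_{\nu\in\Z^n}\sigma(\cdot-\nu)=1$. Then
\[
\|f\|_{M^{p,1}_w}\sim\sum_{\nu\in\Z^n}w(|\nu|)\,\|\sigma(D-\nu)f\|_{L^p}.
\]
For $\chi\in C_c^\infty(\R^n)$ we have
$\|\chi f\|_A\le C_\chi\|f\|_{M^{p,1}}$ and
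$\|e^{i\xi\cdot x}\chi\|_{M^{p,1}_w}\le C_\chi w(|\xi|)$.
\end{lem}

\begin{lem}[McGehee, Pigno and Smith \cite{MPS}]\label{2.2}
There is an absolute constant $C_0$ such that, for all integers
$k_1<\dots<k_M$ and all complex numbers $a_j$,
\[
\sum_{j=1}^M\frac{|a_j|}{j}
\le\frac{C_0}{2\pi}\int_0^{2\pi}\Big|\sum_{j=1}^Ma_je^{ik_jx}\Big|\,dx.
\]
\end{lem}

\begin{lem}[{Factorization in $H^1$, \cite[Chapter 11]{Duren}}]\label{2.3}
If $g\in A(\R)$ is supported in $[0,\infty)$, then $g=g_1*g_2$, where
$g_1,g_2\in L^2(\R)$ are supported in $[0,\infty)$ and
$\|g_1\|_{L^2}\|g_2\|_{L^2}=\|g\|_A$.
\end{lem}

\begin{lem}\label{2.4}
Let $g$ be a continuous real function on a non-empty compact set
$S\subset\R^n$. For almost every $\theta$, the function $g(x)-\theta\cdot x$
has a unique minimum point on $S$.
\end{lem}

Indeed, every minimum point is a subgradient at $\theta$ of the convex function
$\theta\mapsto\max_S(\theta\cdot x-g(x))$, which is differentiable almost
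everywhere.

\section{The growth property of unimodular exponentials}\label{section3}
This section is devoted to Theorem \ref{1.1}. We first put Lemma \ref{2.2} in a
form suited to slices.

\begin{lem}\label{3.1}
Let $G\in A(\R\times\R^m)$ have compact support.
\begin{enumerate}
\item
Let $t_1<\dots<t_M$ be points of a progression $a+\delta\Z$, $\delta>0$, and
suppose that $G(t,\cdot)=0$ at all its other points. Then
$\sum_j\|G(t_j,\cdot)\|_A/j\le C_0\|G\|_A$.
\item
Let $\Omega\subset\R$ be bounded, open and non-empty, and let $G(t,\cdot)=0$
for $t\notin\Omega$. Suppose that $\|G(t,\cdot)\|_A\ge\kappa>0$ on
$\Omega\setminus E$, where $|E|\le\rho|\Omega|$ and $\rho>0$. Then
$C_0\|G\|_A\ge\kappa\log(1/(2\rho))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $g\in A(\R)$, then $g(a+\delta k)=\int_\T e^{ikx}d\mu(x)$, where $\mu$
is the image of $e^{ia\tau}\hat g(\tau)d\tau$ under the map
$\tau\mapsto\delta\tau$ into $\T$. The total variation of $\mu$ is at most
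$\|g\|_A$. If $g$ vanishes on the progression except at the $t_j$, then $\mu$
is given by a trigonometric polynomial, and Lemma \ref{2.2} yields
$\sum_j|g(t_j)|/j\le C_0\|g\|_A$. Apply this to $g_\eta$ and use
\eqref{eq:slice}.

(2) Let $\delta=\rho|\Omega|$, and let $M(a)$ and $b(a)$ be the numbers of
points of $a+\delta\Z$ in $\Omega$ and in $E\cap\Omega$. Their means over
$a\in[0,\delta)$ are $1/\rho$ and at most $1$, respectively. Hence
$M(a)+1\ge(b(a)+1)/(2\rho)$ for some $a$. For this $a$, assertion (1) gives
\[
C_0\|G\|_A\ge\kappa\sum_{j=b(a)+1}^{M(a)}\frac1j
\ge\kappa\log\frac{M(a)+1}{b(a)+1}\ge\kappa\log\frac1{2\rho}. \qedhere
\]
\end{proof}

Fix $W\in C_c^\infty((0,1))$ with $W(1/2)=1$. In the next three lemmas,
$(\chi,\varphi)$ is a pair on $\R^m$ which is only required to satisfy (W1).
Note that this condition passes to restrictions to affine subspaces. We put
\[
F(x,y)=\chi(x)W(y-\varphi(x)),\qquad G_k=F(\cdot,k),\qquad
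D_k=\{\chi=1\}\cap\{\varphi<k\},
\]
where $k$ is an integer. The function $F$ is continuous and has compact
support. For $k\le H$, the sets $D_k$ are bounded, open and increasing in $k$.

\begin{lem}\label{3.2}
Let $k\le H$. Then $G_k=0$ outside $D_k$, and $G_k$ takes the value $1$ on
every line which meets $D_{k-1}$.
\end{lem}
\begin{proof}
If $G_k(x)\ne0$, then $\chi(x)\neq0$ and $\varphi(x)<k$, so $x\in D_k$ by (W1).
Now follow a line from a point of $D_{k-1}$. By (W1) and continuity, $\chi$
remains equal to $1$ as long as $\varphi\le k-1/2$. Since $\chi$ has compact
support, we reach a point where $\varphi=k-1/2$ and $\chi=1$.
\end{proof}

For $m\ge2$ we write $x=(t,z)\in\R\times\R^{m-1}$. Let $\Omega_k$ be the
projection of $D_k$ to the $t$-axis, and let $\mu_k=|\Omega_k|$. By Lemma
\ref{3.2}, for $k\le H$,
\begin{equation}\label{eq:proj}
G_k(t,\cdot)=0\quad(t\notin\Omega_k),\qquad
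\|G_k(t,\cdot)\|_A\ge1\quad(t\in\Omega_{k-1}).
\end{equation}
We have no control of the size of $\mu_k$. We can, however, count the scales
that it visits.

\begin{lem}\label{3.3}
Let $m\ge2$, $K\ge2$ and $\|F\|_A\le K$. Suppose that the integers
$k_1<\dots<k_M\le H$ satisfy $\mu_{k_1-1}>0$ and
\[
\mu_{k_{j+1}-1}\ge64K^3\mu_{k_j}\quad\text{for}\ 1\le j<M.
\]
Then $M\le2K$.
\end{lem}
\begin{proof}
Let $(\tau,\eta,\omega)$ be the variables dual to $(t,z,y)$, and set
\[
U(\tau,\eta)=\int|\hat F(\tau,\eta,\omega)|\,d\omega,\qquad
b(\eta)=\int U(\tau,\eta)\,d\tau.
\]
Then $|\hat G_k|\le U$ for every $k$, and $\int b\,d\eta\le K$. Fix $k=k_j$ and
put
\[
\alpha_j=\frac{\mu_{k-1}}{16K^2},\qquad\beta_j=4K\mu_k,\qquad
E_j=\{\alpha_jb<U\le\beta_jb\}.
\]
We write $G_k=G^-+G^0+G^+$ by restricting $\hat G_k$ to the sets
$\{U\le\alpha_jb\}$, $E_j$ and $\{U>\beta_jb\}$.

For almost every $\eta$, the set $\{\tau:U(\tau,\eta)>\beta_jb(\eta)\}$ has
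measure at most $1/\beta_j$. Also
$|\hat G_k(\tau,\eta)|\le\int_{\Omega_k}|g_\eta(t)|\,dt$, where $g_\eta$ is the
partial Fourier transform of $G_k$. Hence, by \eqref{eq:slice},
\[
\|G^+\|_A\le\frac1{\beta_j}\int_{\Omega_k}\|G_k(t,\cdot)\|_A\,dt
\le\frac{K\mu_k}{\beta_j}=\frac14.
\]
By Minkowski's inequality and Plancherel's theorem in $t$,
\begin{align*}
\Big(\int_\R\|G^-(t,\cdot)\|_A^2\,dt\Big)^{1/2}
&\le\int\Big(\int_{\{U\le\alpha_jb\}}U^2\,d\tau\Big)^{1/2}d\eta\\
&\le\alpha_j^{1/2}\int b\,d\eta\le\frac14\,\mu_{k-1}^{1/2}.
\end{align*}
So $\|G^-(t,\cdot)\|_A\le1/4$ for some $t\in\Omega_{k-1}$. At this point,
\eqref{eq:proj} gives $\|G^0(t,\cdot)\|_A\ge1/2$, and therefore
\[
\iint_{E_j}U\,d\tau\,d\eta\ge\|G^0\|_A\ge\frac12.
\]
The hypothesis says that $\alpha_{j+1}\ge\beta_j$. Thus the sets $E_j$ are
disjoint, and $M/2\le\iint U\le K$.
\end{proof}

The next lemma finds $m-1$ logarithms at almost all levels. The power saving in
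the number of exceptions is what allows the induction to continue.

\begin{lem}\label{3.4}
Let $m\ge1$ and $\epsilon_m=16^{1-m}$. There are constants $c_m>0$ and
$L_m\ge2$, depending only on $m$, with the following property. Suppose that
$K\ge2$, $\|F\|_A\le K$, and that the integers $a,L$ satisfy
\[
D_a\ne\emptyset,\qquad a+L\le H,\qquad L\ge L_m,\qquad K\le L^{\epsilon_m}.
\]
Then $\|G_k\|_A\ge c_m(\log L)^{m-1}$ for all $k\in\{a+1,\dots,a+L\}$ with at
most $L^{1-\epsilon_m}$ exceptions.
\end{lem}
\begin{proof}
For $m=1$, Lemma \ref{3.2} gives $\|G_k\|_A\ge1$ with no exceptions. Let
$m\ge2$, assume the lemma for $m-1$, and write $\epsilon=\epsilon_{m-1}$. We
take $L$ large in terms of $m$.

Let $l=\lfloor L^{1/2}\rfloor$, so that $l\ge L^{1/3}$, and let $a_i=a+il$.
Apart from fewer than $l$ levels, our range is the union of blocks
$B_i=\{a_i+1,\dots,a_{i+1}\}$. We call $B_i$ \emph{regular} if
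\[
\mu_{a_{i+1}}\le(1+L^{-1/4})\mu_{a_i},
\]
and irregular otherwise. Note that $\mu_a>0$.

We first count the irregular blocks. Let $T$ be the least integer such that
$(1+L^{-1/4})^T\ge64K^3$. Then $T\le CL^{1/4}\log K$. Enumerate the irregular
blocks in increasing order, and let $k_j$ be the first level of the
$j(T+1)$-th one. Between the blocks containing $k_j$ and $k_{j+1}$ there are
$T$ irregular blocks, so $\mu_{k_{j+1}-1}\ge64K^3\mu_{k_j}$. By Lemma
\ref{3.3}, the number of irregular blocks is at most
\[
(2K+1)(T+1)\le CK^2L^{1/4}.
\]
Since $K\le L^{1/16}$, they contain at most $CL^{7/8}$ levels.

Now let $B_i$ be regular, and put
\[
\Omega^-=\Omega_{a_i},\qquad\Omega^+=\Omega_{a_{i+1}},\qquad
\kappa=c_{m-1}(\log l)^{m-2}.
\]
Let $t\in\Omega^-$. The pair $(\chi(t,\cdot),\varphi(t,\cdot))$ satisfies (W1),
its set $D_{a_i}$ is non-empty, and
$\|F(t,\cdot,\cdot)\|_A\le K\le l^{\epsilon}$. By the induction hypothesis,
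there are at most $l^{1-\epsilon}$ levels $k\in B_i$ with
$\|G_k(t,\cdot)\|_A<\kappa$. Integrating in $t$, we obtain
\[
\sum_{k\in B_i}|E_k|\le l^{1-\epsilon}|\Omega^-|,
\qquad E_k=\{t\in\Omega^-:\|G_k(t,\cdot)\|_A<\kappa\}.
\]
Thus $|E_k|\le l^{-\epsilon/2}|\Omega^-|$ for all $k\in B_i$ with at most
$l^{1-\epsilon/2}$ exceptions. For such $k$, the slice $G_k(t,\cdot)$ vanishes
for $t\notin\Omega^+$, and its norm is at least $\kappa$ on $\Omega^+$ outside
a set of measure
\[
|E_k|+|\Omega^+\setminus\Omega^-|
\le(l^{-\epsilon/2}+L^{-1/4})|\Omega^+|\le2L^{-\epsilon/6}|\Omega^+|.
\]
Lemma \ref{3.1} (2) gives
\[
\|G_k\|_A\ge C_0^{-1}\kappa\log(L^{\epsilon/6}/4)\ge c_m(\log L)^{m-1}.
\]
Altogether we have discarded at most
$l+CL^{7/8}+L^{1-\epsilon/6}\le L^{1-\epsilon/16}$ levels.
\end{proof}

The last logarithm comes from the bottom of the well.

\begin{lem}\label{3.5}
If $(\chi,\varphi)$ is a well of depth $H\ge2$ on $\R^n$, then
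\[
\|\chi(x)W(y-\varphi(x))\|_{A(\R^{n+1})}\ge c(\log H)^n,
\]
where $c>0$ depends only on $n$.
\end{lem}
\begin{proof}
We may assume that $F\in A$. Since $\|F\|_A\ge F(x_0,1/2)=1$, we may also
assume that $H$ is large in terms of $n$. Put $K=H^{\epsilon_n/2}\ge2$. If
$\|F\|_A>K$, the assertion is clear, so let $\|F\|_A\le K$.

By (W2), $D_a\neq\emptyset$ for $a\ge1$. Let $L$ be a power of $2$ with
$H^{1/2}\le L\le H/2$. By Lemma \ref{3.4} with $a=L$, at least half of the
levels $L<k\le2L$ satisfy $\|G_k\|_A\ge c_n(\log L)^{n-1}$. Again by (W2),
$G_k=0$ for $k\le0$. Hence Lemma \ref{3.1} (1), applied in the variable $y$,
gives
\[
C_0\|F\|_A\ge\sum_{k\ge1}\frac{\|G_k\|_A}{k}
\ge\sum_L\frac{c_n}4(\log L)^{n-1}\ge c(\log H)^n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1} (1)]
Let $F_\lambda(x,y)=\chi(x)W(\lambda(y-\varphi(x)))$. Taking the Fourier
transform in $y$ first, we see that
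\begin{equation}\label{eq:avg}
\|F_\lambda\|_A=\int|\hat W(\omega)|\,
\|\chi e^{-i\lambda\omega\varphi}\|_A\,d\omega\le C_sI_s(\lambda).
\end{equation}
The pair $(\chi,\lambda\varphi)$ is a well of depth $H\lambda$. After a
dilation in $y$, Lemma \ref{3.5} gives
$\|F_\lambda\|_A\ge c(\log (H\lambda))^n$.
\end{proof}

For assertion (2) we add up the contributions of many small wells. We need two
lemmas. The first one follows Paley's proof of his inequality on lacunary
coefficients \cite{Paley}. Fix $\zeta\in C_c^\infty((1/2,2))$ with $\zeta=1$ on
$[3/4,3/2]$.

\begin{lem}\label{3.6}
Let $\Lambda$ be a non-constant real affine function on $\R^{n+1}$, and let
$G\in A(\R^{n+1})$ have compact support in $\{\Lambda\ge0\}$. If
$y_1,\dots,y_M>0$ and $y_{j+1}<y_j/8$, then
\[
\sum_{j=1}^M\|\zeta(\Lambda/y_j)\,G\|_A\le2M^{1/2}\|\zeta\|_A\|G\|_A.
\]
\end{lem}
\begin{proof}
We take $\Lambda$ as the first coordinate. By \eqref{eq:slice}, it suffices to
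treat a function $g\in A(\R)$ supported in $[0,\infty)$. Write $g=g_1*g_2$ as
in Lemma \ref{2.3}, and let $J_j=[y_j/4,2y_j]$. If the sum of two non-negative
numbers lies in $[y_j/2,2y_j]$, then one of them lies in $J_j$. Hence, on
$[y_j/2,2y_j]$,
\[
g=(1_{J_j}g_1)*g_2+(1_{\R\setminus J_j}g_1)*(1_{J_j}g_2).
\]
Since $\|u*v\|_A\le\|u\|_{L^2}\|v\|_{L^2}$, it follows that
\[
\|\zeta(\cdot/y_j)g\|_A\le\|\zeta\|_A
\big(\|g_1\|_{L^2(J_j)}\|g_2\|_{L^2}+\|g_1\|_{L^2}\|g_2\|_{L^2(J_j)}\big).
\]
The intervals $J_j$ are disjoint, and we sum by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{3.7}
Let $Z\subset\R^{n+1}$ be compact, and let $X\subset Z$ be an infinite set of
extreme points of the convex hull of $Z$. For every $M$ there are
$z_1,\dots,z_M\in X$ and an affine function $\Lambda$, positive on $Z$, such
that $\Lambda(z_{j+1})<\Lambda(z_j)/8$.
\end{lem}
\begin{proof}
We use induction on the dimension of the convex hull; in dimension at most one
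there is no such $X$. Take a sequence of distinct points of $X$ converging to a
point $z$. This point lies on the relative boundary of the convex hull. So
there is an affine function $\ell$ with $\ell(z)=0$ which is non-negative and
not identically zero on $Z$.

If $\ell>0$ at infinitely many points of the sequence, we select $M$ of them
with $0<\ell(z_{j+1})<\ell(z_j)/8$, and add a small positive constant to
$\ell$. Otherwise $Z'=Z\cap\{\ell=0\}$ has lower dimension and contains
infinitely many points of $X$. The induction hypothesis gives points $z_j\in Z'$
and a function $\Lambda'$ positive on $Z'$. By compactness,
$\Lambda=\Lambda'+T\ell$ is positive on $Z$ for large $T$, and it agrees with
$\Lambda'$ at the points $z_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1} (2)]
Let $S=\supp\chi$, and let $Z$ be the graph of $\varphi$ over $S$. By (W1), the
set $D=S\cap\{\varphi<H\}$ is open and $\chi=1$ on it. Take $\rho>0$ with
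$\rho\operatorname{diam}S<H$. Comparison with $x_0$ shows that, for
$|\theta|<\rho$, all minimum points of $\varphi(x)-\theta\cdot x$ on $S$ lie in
$D$. By Lemma \ref{2.4}, for almost all such $\theta$ there is only one,
denoted by $x(\theta)$. The set $X$ of the points
$(x(\theta),\varphi(x(\theta)))$ consists of extreme points of the convex hull
of $Z$.

If $X$ is finite, then
$\varphi^*(\theta)=\max_{(x,y)\in X}(\theta\cdot x-y)$ for almost all
$|\theta|<\rho$, and by continuity for all of them. This is the exceptional
case in the statement. It does not occur for differentiable $\varphi$: if
$\varphi^*$ were affine on an open set of small $\theta$, all these $\theta$
would share a minimum point $x\in D$ and be equal to $\nabla\varphi(x)$.

Suppose that $X$ is infinite, and fix $M\ge2$. Take $\Lambda$ and
$z_j=(x_j,\varphi(x_j))$, $x_j=x(\theta_j)$, from Lemma \ref{3.7}, and put
$y_j=\Lambda(z_j)$. Fix a real smooth function $\chi_0$ supported in the unit
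ball and equal to $1$ for $|x|\le1/2$. Let $\chi_j(x)=\chi_0((x-x_j)/r_j)$,
where $r_j$ is so small that
\[
x\in D\quad\text{and}\quad|\Lambda(x,\varphi(x))-y_j|\le y_j/10
\quad\text{for}\ |x-x_j|\le r_j.
\]
The function $\varphi_j(x)=\varphi(x)-\varphi(x_j)-\theta_j\cdot(x-x_j)$ is
positive on $S\setminus\{x_j\}$. Hence $(\chi_j,\varphi_j)$ is a well of some
depth $H_j>0$. By an affine change of $(x,y)$ and Lemma \ref{3.5},
\[
\|\chi_j(x)W(\lambda(y-\varphi(x)))\|_A\ge c(\log(H_j\lambda))^n
\]
for large $\lambda$, with $c$ depending only on $n$.

For large $\lambda$, the function on the left equals
$\chi_j\,\zeta(\Lambda/y_j)F_\lambda$, and $F_\lambda$ is supported in
$\{\Lambda>0\}$. As $\|\chi_j\|_A=\|\chi_0\|_A$, Lemma \ref{3.6} and
\eqref{eq:avg} yield
\[
c\sum_{j=1}^M(\log(H_j\lambda))^n\le CM^{1/2}I_s(\lambda),
\]
with $C$ independent of $M$. Thus
$\liminf_{\lambda\to\infty}I_s(\lambda)/(\log\lambda)^n\ge cM^{1/2}/C$, and $M$
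is arbitrary.
\end{proof}

\section{Changes of variables in modulation spaces}\label{section4}
Here we prove Theorem \ref{1.2}. The upper bound rests on the following
standard computation, which extends Kahane's for $n=1$.

\begin{lem}\label{4.1}
Let $\chi\in C_c^\infty(\R^d)$, and let a cube containing $\supp\chi$ be
divided into finitely many simplices $\Delta$. Let $\varphi$ be real,
continuous, and equal to an affine function $\ell_\Delta$ on each $\Delta$,
with $|\nabla\ell_\Delta|\le R$, $R\ge2$. Then
\[
\|\chi e^{i\varphi}\|_A\le C(\log R)^d,
\]
where $C$ depends only on $\chi$ and the simplices. Moreover,
$\chi\varphi\in A$.
\end{lem}
\begin{proof}
Let $\beta\in C_c^\infty(\R^d)$. By a partition of unity, $\beta1_\Delta$ is a
finite sum of terms each of which, in suitable affine coordinates, is a test
function times the indicator of $\{x_1>0,\dots,x_j>0\}$ for some $j\le d$. The
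Fourier transform of such a term is $O(\prod_i(1+|\xi_i|)^{-1})$. Hence
\begin{equation}\label{eq:simplex}
\int_{|\xi|\le T}|\widehat{\beta1_\Delta}(\xi)|\,d\xi\le C(\log T)^d
\quad\text{for}\ T\ge2.
\end{equation}
Put $f=\chi e^{i\varphi}=\sum_\Delta\chi1_\Delta e^{i\ell_\Delta}$. By
\eqref{eq:simplex}, $\int_{|\xi|\le R}|\hat f|\le C(\log R)^d$. Since $f$ is
Lipschitz,
\[
\partial_jf=\sum_\Delta(\partial_j\chi+i\chi\,\partial_j\ell_\Delta)
1_\Delta e^{i\ell_\Delta}.
\]
So \eqref{eq:simplex} also gives
\[
\int_{2^kR\le|\xi|\le2^{k+1}R}|\hat f|\,d\xi\le C2^{-k}(k+\log R)^d
\quad\text{for}\ k\ge0,
\]
and we sum over $k$. The same argument, applied to the derivatives of
$\chi\varphi$, proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
(1) Let $d=r(\psi)$. Choose a unit vector $\theta$ and a $d$-dimensional affine
subspace $P$ on which $\theta\cdot\psi$ has a cap. Let $(\chi,\varphi)$ be the
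well on $P\simeq\R^d$ constructed from it in Section \ref{section2}. Take
$\chi_1,\chi_2\in C_c^\infty(\R^n)$ with $\chi_1=1$ on $\supp\chi$ and
$\chi_2=1$ on $\psi(\supp\chi_1)$. We apply \eqref{eq:loss} to
$f(y)=e^{i\lambda\theta\cdot y}\chi_2(y)$. By restriction to $P$ and Lemma
\ref{2.1},
\[
\|\chi e^{i\lambda\varphi}\|_{A(\R^d)}
\le\|\chi\|_{A(\R^d)}\|\chi_1\,(f\circ\psi)\|_{A(\R^n)}\le Cw(|\lambda|)
\]
for all real $\lambda$. The doubling condition implies
$w(\lambda t)\le C(1+t)^{s_0}w(\lambda)$ for some $s_0\ge0$. Hence
$I_{s_0+2}(\lambda)\le Cw(\lambda)$, and both assertions follow from Theorem
\ref{1.1}.

(2) Regard $u$ as a map on $\R^n$. If $\chi\in C_c^\infty(\R^d)$ equals $1$ on
the support of $u$ in $\R^d$, then
$e^{i\nu\cdot u}=1+\chi e^{i\nu\cdot u}-\chi$. By Lemma \ref{4.1},
$e^{i\nu\cdot u}$ is the Fourier transform of a measure on $\R^n$ of total
variation at most $Cw(|\nu|)$. Each component $u_j$ is likewise the Fourier
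transform of a finite measure. Since modulations are isometries, multiplication
by $e^{i\nu\cdot u}$ has norm at most $Cw(|\nu|)$ on $M^{p,1}$, and
multiplication by $u_j$ is bounded.

Let $g\in L^p$ have spectrum in $[-1,1]^n$. By Bernstein's inequality and Lemma
\ref{2.1}, $\|\partial^\alpha g\|_{M^{p,1}}\le C\|g\|_{L^p}$ uniformly in
$\alpha$. Therefore the Taylor expansion
$g\circ\psi=\sum_\alpha u^\alpha\partial^\alpha g/\alpha!$ gives
$\|g\circ\psi\|_{M^{p,1}}\le C\|g\|_{L^p}$. Now write
$f=\sum_\nu e^{i\nu\cdot x}g_\nu$, where
$e^{i\nu\cdot x}g_\nu=\sigma(D-\nu)f$. Then
\[
\|f\circ\psi\|_{M^{p,1}}
\le\sum_\nu\|e^{i\nu\cdot u}(g_\nu\circ\psi)\|_{M^{p,1}}
\le C\sum_\nu w(|\nu|)\|g_\nu\|_{L^p}\le C\|f\|_{M^{p,1}_w}.
\]
By (1), this implies $r(\psi)\le d$. On the other hand, a non-zero component of
$u$ gives a cap on $\R^d\times\{0\}$, so $r(\psi)=d$.
\end{proof}

\begin{rem}\label{4.2}
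Theorem \ref{1.1} also applies to dispersive equations. Let $\varphi$ be
continuous with $\varphi(\xi)\to\infty$ as $|\xi|\to\infty$, so that it has a
cap. For $f=\calF^{-1}\chi$ we have
$\|e^{it\varphi(D)}f\|_{M^{1,q}}\sim\|e^{it\varphi(D)}f\|_{L^1}
=\|\chi e^{it\varphi}\|_A$. Hence the norm of the propagator
$e^{it\varphi(D)}$ on $M^{1,q}(\R^n)$ is never $o((\log t)^n)$, and it is never
$O((\log t)^n)$ when $\varphi$ is differentiable.
\end{rem}

\section{Phases on the torus}\label{section5}
To prove Theorem \ref{1.3}, we show that a periodic function with no caps on
planes depends on one variable. In the plane this is a periodic form of
Bernstein's theorem on saddle surfaces \cite{Bernstein}. We include a direct
proof, since we need it for functions which are merely continuous.

\begin{lem}\label{5.1}
Let $\varphi$ be a continuous $\Z^2$-periodic real function on $\R^2$ with no
cap. Then $\varphi$ is constant on all lines parallel to some
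$v\in\Z^2\setminus\{0\}$.
\end{lem}
\begin{proof}
We may assume that $\varphi$ is not constant. Choose
$\min\varphi<c_1<c<c_2<\max\varphi$ and a fine $\Z^2$-periodic grid of closed
squares. The union of the squares meeting $\{\varphi\ge c_2\}$ then lies in
$\{\varphi>c\}$. Let $P$ be a connected component of this union containing a
maximum point of $\varphi$. We have $\varphi<c_2$ on $\partial P$, so $P$ is
unbounded, for otherwise it would give a cap. Two squares of $P$ which are
congruent modulo $\Z^2$ are congruent modulo the group
$\Gamma=\{v\in\Z^2:P+v=P\}$. Thus $\Gamma\ne\{0\}$, and $P$ consists of
finitely many $\Gamma$-orbits of squares. In the same way,
$\{\varphi\le c_1\}$ gives a connected set $P'\subset\{\varphi<c\}$ invariant
under some $v'\in\Z^2\setminus\{0\}$.

Let $v\in\Gamma\setminus\{0\}$. The sets $P$ and $P'$ contain curves of the
form $sv+O(1)$ and $sv'+O(1)$, $s\in\R$. If $v$ and $v'$ were independent,
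these curves would meet, by Brouwer's fixed point theorem. Hence
$\Gamma\subset\R v$, and $P$ lies in a strip parallel to $v$. We use linear
coordinates $(s,t)$ in which $v=(1,0)$ and $\varphi$ has period $1$ in both
variables.

For a continuous function $g$ with period $1$ in $s$, put $M_g(t)=\max_sg(s,t)$
and $m_g(t)=\min_sg(s,t)$. We make the following observation.
\begin{itemize}
\item[($*$)] Suppose that $M_g(t)-at$ has a strict local maximum at $t_1$, and
that $g=\varphi$ near the set $\{(s,t_1):g(s,t_1)=M_g(t_1)\}$. Then
$m_g(t_1)=M_g(t_1)$.
\end{itemize}
Indeed, suppose that $g(s_0,t_1)<M_g(t_1)$. For small $\delta$, the maximum of
$g-at$ on $[s_0,s_0+1]\times[t_1-\delta,t_1+\delta]$ is attained only at
interior points on the line $t=t_1$. A small neighborhood of the set of these
points gives a cap for $\varphi$.

Let $g=\max(\varphi,c_2)$ on $P$ and $g=c_2$ elsewhere. This function is
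continuous, and $M_g-c_2$ is non-negative, non-zero and compactly supported. By
Lemma \ref{2.4}, for some small $a$ the function $M_g(t)-at$ has a strict local
maximum at a point $t_1$ with $M_g(t_1)>c_2$. Since $g=\varphi$ on the open set
$\{g>c_2\}$, ($*$) shows that $\varphi$ is constant on the line $t=t_1$.

Thus $M_\varphi=m_\varphi$ on $t_1+\Z$. Suppose that
$\{M_\varphi>m_\varphi\}$ has a component $J$; it is a bounded open interval.
If $M_\varphi$ were not convex on $J$, Lemma \ref{2.4} would give a strict
local maximum of some $M_\varphi(t)-at$ in $J$, contrary to ($*$). So
$M_\varphi$ is convex on $J$, and by considering $-\varphi$ we see that
$m_\varphi$ is concave. Then $M_\varphi-m_\varphi$ is convex and positive on
$J$ and vanishes at its endpoints, which is impossible. Therefore
$M_\varphi=m_\varphi$ everywhere.
\end{proof}

\begin{lem}\label{5.2}
Let $\varphi$ be a continuous real function on $\T^n$, regarded as a function
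on $\R^n$, and suppose that it has no cap on any affine plane. Then
$\varphi(x)=h(a\cdot x)$ with $a\in\Z^n$ and $h:\T\to\R$ continuous.
\end{lem}
\begin{proof}
We may assume that $\varphi$ is non-constant on some line parallel to $e_1$.
Let $O$ be a component of the open set of those $x$ for which $\varphi$ is
non-constant on $x+\R e_1$. Let $x\in O$ and $j\ge2$. By Lemma \ref{5.1}, the
restriction of $\varphi$ to the plane $x+\R e_1+\R e_j$ is invariant along a
direction $e_j+b_j(x)e_1$ with $b_j(x)$ rational. There is no other invariant
direction, because this restriction is not constant. A limit of invariant
directions is an invariant direction for the limit plane, so $b_j$ is
continuous on $O$. Having rational values, it is constant.

The invariance also shows that the whole plane $x+\R e_1+\R e_j$ lies in $O$.
Hence $O$ is stable under translations along all coordinate axes, and
$O=\R^n$. So $\varphi$ is a function of $x_1-\sum_{j\ge2}b_jx_j$. Let $a$ be a
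primitive integer vector proportional to $(1,-b_2,\dots,-b_n)$. Then
$\varphi(x)=h(a\cdot x)$, and $h$ has period $2\pi$ because $a$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
Write $\varphi(x)=\nu\cdot x+\varphi_0(x)$ with $\nu\in\Z^n$ and
$\varphi_0:\T^n\to\R$ continuous. The hypothesis holds for $\varphi_0$ as well.
For large $k$ we have
$e^{i\varphi_0}=e^{i(k+1)\varphi_0}\overline{e^{ik\varphi_0}}\in A(\T^n)$.
Locally, $\varphi_0$ is an analytic function of $e^{i\varphi_0}$, so
$\varphi_0\in A(\T^n)$ by the Wiener--L\'evy theorem. Consequently, for real
$\lambda$,
\[
\|e^{i\lambda\varphi_0}\|_{A(\T^n)}
\le e^{\|\varphi_0\|_{A(\T^n)}}
\|e^{i\lfloor\lambda\rfloor\varphi_0}\|_{A(\T^n)}
=o\big((\log|\lambda|)^2\big)\quad\text{as}\ |\lambda|\to\infty.
\]

Suppose that $\varphi_0$ has a cap on an affine plane, and let $(\chi,g)$ be
the corresponding well on $\R^2$. Expanding $e^{i\lambda\varphi_0}$ in its
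Fourier series, we find
\[
\|\chi e^{i\lambda g}\|_{A(\R^2)}
\le\|\chi\|_{A(\R^2)}\|e^{i\lambda\varphi_0}\|_{A(\T^n)}.
\]
Hence $I_2(\lambda)=o((\log\lambda)^2)$, which contradicts Theorem \ref{1.1}
(1) in dimension two. So there is no such cap, and Lemma \ref{5.2} applies to
$\varphi_0$.
\end{proof}

\end{document}
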